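\documentclass[10pt,fleqn]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\setkomafont{sectioning}{\bfseries}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Exam}{Example}
\newtheorem*{Exams}{Examples}
\newtheorem*{Rem}{Remark}
\newtheorem*{Open}{Open Question}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand*{\MSO}{\mathrm{MSO}}
\newcommand*{\WMSO}{\mathrm{WMSO}}
\newcommand*{\FO}{\mathrm{FO}}
\newcommand*{\fin}{\mathrm{fin}}
\newcommand*{\thin}{\mathrm{thin}}
\newcommand*{\suc}{\mathrm{suc}}
\newcommand*{\op}{\mathrm{op}}
\DeclareMathOperator{\rng}{rng}
\newcommand*{\cA}{\mathcal A}
\newcommand*{\cB}{\mathcal B}
\newcommand*{\cC}{\mathcal C}
\newcommand*{\cD}{\mathcal D}
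\newcommand*{\cE}{\mathcal E}
\newcommand*{\cP}{\mathcal P}
\newcommand*{\cQ}{\mathcal Q}

\begin{document}
\title{Automata for Restricted Set Quantifiers over Enriched Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider monadic second-order logic over enriched trees, with set quantifiers confined to
parts of the tree whose shape lies in a given class. Blumensath characterised this logic by
automata and by fixed-point logics for six particular classes. We do so for every regular class.
This includes the thin trees, which he left open. We then determine exactly when one of these
logics is contained in another, and show that this is decidable. Over binary trees, the regular
classes that are closed under embeddings give rise to precisely six logics.
\end{abstract}

\section{Introduction}

Many variants of monadic second-order logic over trees are obtained by limiting the range of the
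set quantifiers. One fixes a class~$\cP$ of trees and admits only those sets that fit into a part
of the input with shape in~$\cP$. Weak monadic second-order logic and chain logic are the best
known logics $\MSO_\cP$ of this kind.

Automata for such logics have been found one class at a time. Walukiewicz~\cite{Wal} treated the
class of all trees, Carreiro, Facchini, Venema, and Zanasi~\cite{CFVZ} the finite and the
well-founded trees, and Carreiro~\cite{Car} the finite chains. Automata for chain logic appear
in~\cite{BBMP}, and its relation to fixed-point logics over binary trees is studied in~\cite{BDM}.
Boja\'nczyk~\cite{Boj} uses automata for a logic that quantifies over both finite sets and paths.
Closest to the present article is the work of Blumensath~\cite{Blu}. He considers \emph{enriched}
trees, where the successors of a vertex form a relational structure, and proves that $\MSO_\cP$ is
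equivalent to an automaton model and to a fixed-point logic for six classes: all trees,
well-founded trees, finitely branching trees, finite trees, chains, and finite chains. He asks
whether there are also automata for the class of thin trees.

We extend these results in two directions. First, we prove the equivalence for \emph{every}
regular class~$\cP$ (Theorem~\ref{Thm: main}). Regularity cannot be dropped, since it is implied
by the existence of a translation into automata (Proposition~\ref{Prop: regular}). The theorem
concerns $\MSO_\cP$ itself whenever $\cP$ is $\MSO$-definable or consists of finitely branching
trees. The remaining regular classes mix infinite branching with finiteness constraints, and for
them we add a finiteness predicate to the logic. For thin trees, the automata and formulae take a
particularly simple form (Theorem~\ref{Thm: thin}), which answers Blumensath's question.

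Second, we compare all these logics with each other (Theorem~\ref{Thm: comparison}). Apart from
an obvious condition on sets of siblings, $\MSO_\cP$ is contained in $\MSO_\cQ$ exactly when the
trees in~$\cP$ can be cut into boundedly many levels of pieces from~$\cQ$. This criterion is
decidable, and it shows that there are infinitely many different logics. Over binary trees, on the
other hand, the classes closed under embeddings yield only two logics besides those
of~\cite{Blu}: multichain logic and the logic of thin trees (Theorem~\ref{Thm: binary}).

Our translations follow the pattern of \cite{Wal,CFVZ,Blu}. What is new in them is that the states
are sorted by an automaton for~$\cP$. This one condition takes the place of weakness, continuity,
and discreteness. The lower bound in the comparison theorem needs a separate construction.

Sections \ref{Sect: trees}~and~\ref{Sect: logics} define regular classes and their logics.
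The automata are introduced in Section~\ref{Sect: automata}, and their closure under projection
is shown in Section~\ref{Sect: projection}. Section~\ref{Sect: MSO} proves the general
characterisation and Section~\ref{Sect: thin} the one for thin trees. The last two sections
compare the logics, first over all enriched trees and then over binary ones.

\section{Enriched Trees}\label{Sect: trees}

Our trees have a root, every vertex has finitely many ancestors, and there is no bound on the
number of successors. Paths lead away from the root, and a \emph{branch} is an infinite path that
starts at the root. An infinite sequence of objects with priorities satisfies the \emph{parity
condition} if the least priority occurring infinitely often is even.

\begin{Def}
(a) A \emph{factor} of a tree~$t$ is a non-empty connected set of vertices. It is itself a tree,
whose root we call its \emph{top}. A \emph{prefix} is a factor containing the root. The subtree
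at a vertex~$v$ is written~$t|_v$.

(b) Fix a finite relational signature~$\Gamma$ and a finite alphabet~$\Sigma$. An \emph{enriched
tree} is a tree~$t$ that has, for each vertex~$v$, a label $t(v)\in\Sigma$ and a (possibly empty)
$\Gamma$-structure $\suc(v)$ on the set of successors of~$v$. A \emph{language} is a class of
enriched trees. Trees without labels and relations are \emph{plain}.

(c) A class of plain trees is \emph{hereditary} if it is closed under isomorphisms and factors and
contains all finite paths.

(d) Let $\cQ$ be hereditary. The \emph{$\cQ$-depth} of a tree is the least~$n$ such that the tree
can be partitioned into factors from~$\cQ$ with every path meeting at most~$n$ of them. It is
infinite if there is no such~$n$.
\end{Def}

Passing to a factor does not increase the $\cQ$-depth. We specify hereditary classes by parity
automata whose transitions consist of upper bounds only.

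\begin{Def}
(a) A \emph{scheme} $\cD=\langle R,\Delta,\Phi\rangle$ consists of a finite set~$R$ of
\emph{sorts}, priorities $\Phi:R\to\omega$, and, for each $r\in R$, a finite non-empty set
$\Delta(r)$ of \emph{rules} $b:R\to\omega\cup\{\fin,\infty\}$.
A family of sorts is \emph{allowed below}~$r$ if there is some $b\in\Delta(r)$ such that each
sort~$r'$ occurs at most $b(r')$ times. Here $\fin$ stands for `finitely often' and
$\infty$~imposes no restriction. We require that there is a sort~$r_*$ such that a single~$r_*$ is
allowed below~$r_*$.

(b) A \emph{colouring} of a tree assigns sorts to its vertices in such a way that the sorts of the
successors of each vertex~$v$ are allowed below the sort of~$v$, and every branch satisfies the
parity condition. The root may have any sort. The trees with a colouring form a hereditary class
$\cP(\cD)$. Classes of this form are \emph{regular}.
\end{Def}

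We will see in Proposition~\ref{Prop: regular} that a hereditary class is regular if, and only if,
it is definable in monadic second-order logic with a finiteness predicate.

\begin{Exams}
(a) With a single sort and a single rule we obtain the following classes. The first three rows are
the ones treated in~\cite{Blu}.
\begin{center}
\begin{tabular}{cll}
\toprule
bound & priority $0$ & priority $1$\\
\midrule
$\infty$ & all trees & well-founded trees\\
$\fin$ & finitely branching trees & finite trees\\
$1$ & paths & finite paths\\
$k$ & trees of degree at most $k$ & finite trees of degree at most $k$\\
\bottomrule
\end{tabular}
\end{center}

(b) The scheme $\cD_\thin$ has a sort \emph{main} of priority~$2$ and a sort \emph{side} of
priority~$1$. Below either of them it allows at most one main successor and any number of side
successors.
\end{Exams}

By an \emph{embedding} of trees we mean an embedding of their ancestor orders. A tree is
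\emph{thin} if the complete binary tree does not embed into it. For countable trees, this is
equivalent to having countably many branches. Colourings for $\cD_\thin$ are essentially the
skeletons of~\cite{BIS}. We include a proof of the following fact to cover arbitrary degrees.

\begin{Lem}\label{Lem: thin}
$\cP(\cD_\thin)$ is the class of thin trees. A union of finitely many thin prefixes is thin, and
so is a path with thin trees attached to its vertices.
\end{Lem}
\begin{proof}
A path with coloured trees attached has a colouring: make the vertices of the path main and the
roots of the attached trees side. Call a vertex~$v$ \emph{bad} if $t|_v$ has no colouring.
Ancestors of bad vertices are bad and, by what we just said, the bad vertices in the subtree of a
bad vertex do not form a path. So each bad vertex has two incomparable bad descendants, and a tree
without a colouring is not thin.

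Conversely, suppose the complete binary tree embeds into a coloured tree. Of the two paths from the
image of a vertex to the images of its successors, one enters a side vertex. Always following such
a path, we find a branch with infinitely many side vertices, which is impossible.

Finally, suppose the complete binary tree embeds into a union $U\cup V$ of prefixes. Either its
image lies in~$U$, or some vertex is mapped outside of~$U$, and then the whole subtree of that
vertex is mapped into~$V$.
\end{proof}

\section{Logics}\label{Sect: logics}

We write $\WMSO$ for weak monadic second-order logic, and $\MSO^\fin$ for $\MSO$ with the
additional predicate `$X$~is finite'.

\begin{Def}
(a) Let $\cP$ be hereditary. A set of vertices is \emph{admissible} if it is contained in a factor
that belongs to~$\cP$. The logic $\MSO_\cP$ has atomic formulae for the ancestor order, the
labels, and the relations in~$\Gamma$. Its first-order quantifiers range over all vertices and its
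set quantifiers over the admissible sets.

(b) The \emph{local logic}~$L_\cD$ of a scheme~$\cD$ is determined by the symbols occurring in its
rules.
\begin{center}
\begin{tabular}{lcccc}
\toprule
symbols & neither & only $\fin$ & only $\infty$ & both\\
\midrule
$L_\cD$ & $\FO$ & $\WMSO$ & $\MSO$ & $\MSO^\fin$\\
\bottomrule
\end{tabular}
\end{center}
We write $L_\cD\leq L_\cE$ if each of the symbols $\fin$, $\infty$ that occurs in~$\cD$ also
occurs in~$\cE$.

(c) In the first three cases we set $\MSO_\cD:=\MSO_{\cP(\cD)}$. In the last case, $\MSO_\cD$ has
the additional atomic formula $\mathrm{fb}(X)$, stating that no vertex has infinitely many
successors in~$X$.
\end{Def}

\begin{Rem}
We will use two observations without further mention. First, $\MSO_\cD$ can quantify over the
factors in $\cP(\cD)$ and express every $\MSO$-property of such a factor, since all its subsets are
admissible. Second, $\MSO_\cD$ can evaluate $L_\cD$-sentences in $\suc(x)$. Indeed, if
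$\infty$~occurs in~$\cD$, all sets of siblings are admissible, and if only $\fin$ occurs, exactly
the finite ones are.
\end{Rem}

Transitions and modal operators will be given by sentences of a local logic~$L$.

\begin{Def}
Let $Q$ be a finite set.

(a) A \emph{marking} of a $\Gamma$-structure assigns a subset of~$Q$ to each element. We view it
as an expansion by unary predicates~$P_q$, for $q\in Q$. By $L[Q]$ we denote the set of
$L$-sentences over this signature that are monotone in all~$P_q$. The \emph{dual}
$\delta^\op$ of $\delta\in L[Q]$ is $\neg\delta$ with every~$P_q$ replaced by~$\neg P_q$.

(b) Let $C\subseteq Q$. The sentence~$\delta$ is \emph{discrete in}~$C$ if every marking
satisfying~$\delta$ can be reduced, by deleting occurrences of elements of~$C$, to one that still
satisfies~$\delta$ and has at most one such occurrence altogether.

(c) Suppose the elements of~$C$ have been given sorts. Then $\delta$ is \emph{$r$-bounded in}~$C$
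if every marking satisfying~$\delta$ can be reduced in the same way to one that still
satisfies~$\delta$, has at most one element of~$C$ at each point, and in which the sorts of these
occurrences form a family allowed below~$r$.
\end{Def}

By monotonicity, both properties pass from~$C$ to its subsets.

\begin{Def}
The formulae of $\mu L$ are given by
\[
  \varphi::= a\mid x\mid\neg\varphi\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid
  {\bigcirc}\delta(\varphi_1,\dots,\varphi_n)\mid\mu x.\varphi\mid\nu x.\varphi\,,
\]
where $a\in\Sigma$, $\delta\in L[\{1,\dots,n\}]$, and only sentences may be negated. The
\emph{modal} formula ${\bigcirc}\delta(\bar\varphi)$ holds at~$v$ if the marking
$w\mapsto\{\,i\mid\varphi_i\text{ holds at }w\,\}$ of $\suc(v)$ satisfies~$\delta$. The other
constructs have their usual meaning. We assume that no variable is bound twice and we distinguish
different occurrences of a subformula. If $x$ is bound in $\mu x.\psi$ or $\nu x.\psi$, then
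$\psi$~is the \emph{body} of~$x$. A formula is \emph{open} if it has a free variable.
\end{Def}

The \emph{evaluation game} is played on pairs $\langle v,\varphi\rangle$. Player~$\Diamond$
chooses a disjunct and Player~$\Box$ a conjunct. From a variable or a fixed-point formula the play
moves to the body. At ${\bigcirc}\delta(\bar\varphi)$, Player~$\Diamond$ picks a marking~$s$ of
$\suc(v)$ that satisfies~$\delta$, and Player~$\Box$ moves to some $\langle w,\varphi_i\rangle$
with $i\in s(w)$. A player who cannot move loses. At letters and negations the play ends and is
decided by their truth value. An infinite sequence of subformulae linked by these moves is a
\emph{thread}. It is \emph{good}, and won by Player~$\Diamond$, if the outermost variable visited
infinitely often is bound by~$\nu$. A sentence~$\varphi$ holds at~$v$ if, and only if,
Player~$\Diamond$ has a positional winning strategy from $\langle v,\varphi\rangle$
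(see~\cite{GTW,Ven,CFVZ}). In particular, we are free to end a play at any subsentence.

\begin{Def}
A $\mu L_\cD$-sentence is \emph{$\cD$-sorted} if its subformulae can be given sorts as follows.
\begin{itemize}
\item An open immediate subformula of a disjunction, a conjunction, or a fixed-point formula has
  the sort of that formula. A variable has the sort of its body.
\item Every conjunction has at most one open conjunct.
\item If ${\bigcirc}\delta(\bar\varphi)$ has sort~$r$, then $\delta$ is $r$-bounded in its open
  arguments.
\item If a good thread contains infinitely many modal formulae, their sorts satisfy the parity
  condition.
\end{itemize}
\end{Def}

\section{Automata}\label{Sect: automata}

As in \cite{Wal,Blu}, we use alternating parity automata with logical transition conditions.

\begin{Def}
(a) An \emph{$L$-automaton} $\cA=\langle Q,\Sigma,\delta,q_0,\Omega\rangle$ has a finite set~$Q$
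of states, an initial state~$q_0$, priorities $\Omega:Q\to\omega$, and transitions
$\delta:Q\times\Sigma\to L[Q]$. At a position $\langle v,q\rangle$ of its \emph{acceptance game},
Player~$\Diamond$ picks a marking~$s$ of $\suc(v)$ that satisfies $\delta(q,t(v))$, and
Player~$\Box$ moves to some $\langle w,p\rangle$ with $p\in s(w)$. Player~$\Diamond$ wins the
infinite plays that satisfy the parity condition. The \emph{type} $\tau(t)$ is the set of states
from which she wins at the root, and $t$~is \emph{accepted} if $q_0\in\tau(t)$.

(b) The \emph{dual} $\cA^\op$ has transitions $\delta(q,a)^\op$ and priorities $\Omega(q)+1$.

(c) A partition $Q=C_1+\dots+C_\ell$ is a division into \emph{layers} if the transitions of the
states in~$C_j$ only mention states from $C_1\cup\dots\cup C_j$. We set
$\tau_j(t):=\tau(t)\cap(C_1\cup\dots\cup C_j)$. A \emph{path in}~$C_j$ is a sequence of states
of~$C_j$, each of which is mentioned in a transition of the preceding one.
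\end{Def}

The following facts are standard consequences of the positional determinacy of parity games
\cite{GTW,Wal,CFVZ}. We have $q\in\tau(t|_v)$ if, and only if, the marking $w\mapsto\tau(t|_w)$
satisfies $\delta(q,t(v))$. The type of~$t$ for $\cA^\op$ is $Q\setminus\tau(t)$. The type of a
tree does not change if we replace any number of disjoint subtrees by trees of the same types.
All of this also applies to~$\tau_j$, which is the type for the automaton formed by the first
$j$~layers.

\begin{Def}
A layer~$C$ is \emph{existential} if there is a map $h:C\to R$ such that
\begin{itemize}
\item $\delta(q,a)$ is $h(q)$-bounded in~$C$, for all $q\in C$ and $a\in\Sigma$, and
\item if an infinite path in~$C$ satisfies the parity condition, so does its image under~$h$.
\end{itemize}
A \emph{$\cD$-automaton} is an $L_\cD$-automaton divided into layers, each of which is existential
in the automaton itself or in its dual.
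\end{Def}

For a scheme with one sort, the bounds $\fin$ and~$1$ give versions of the continuity and
discreteness conditions of~\cite{Blu}, and the priority~$1$ gives weakness. The point of the
definition is that acceptance from an existential layer is certified on a factor in $\cP(\cD)$.

\begin{Def}
A \emph{witness} for $q\in C_j$ on~$t$ is a map $\rho:U\to C_j$, defined on a prefix~$U$, with the
following properties. The root is mapped to~$q$, and every branch of~$U$ satisfies the parity
condition. For every $v\in U$, the sentence $\delta(\rho(v),t(v))$ is satisfied by the marking that
gives each successor~$w$ the states in $\tau_{j-1}(t|_w)$ and, if $w\in U$, the state~$\rho(w)$.
\end{Def}

\begin{Lem}\label{Lem: witness}
If $q$ has a witness on~$t$, then $q\in\tau(t)$. If $q\in\tau(t)$ lies in an existential layer,
it has a witness whose domain belongs to $\cP(\cD)$.
\end{Lem}
\begin{proof}
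Given a witness, Player~$\Diamond$ plays its markings until a lower layer is reached, and then
switches to a winning strategy. Conversely, take a positional winning strategy. From each of its
markings delete the states not mentioned in the transition, and then reduce the marking using
boundedness. The strategy is still winning. Its plays that remain in the layer of~$q$ now reach
each vertex in at most one state. This defines a witness~$\rho$, and $h\circ\rho$ is a colouring
of its domain.
\end{proof}

To obtain formulae, we unfold an automaton in the usual way (cf.~\cite{AN}).

\begin{Prop}\label{Prop: automaton to formula}
Every $\cD$-automaton is equivalent to a $\cD$-sorted sentence.
\end{Prop}
\begin{proof}
Layer by layer, we construct sentences~$\varphi_q$ expressing that $q\in\tau(t)$. We may assume
that the current layer~$C$ is existential, as otherwise we can treat the dual automaton and negate
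the result. Order~$C$ linearly so that $\Omega$ is non-decreasing. Let $\sigma_q$ be~$\nu$ if
$\Omega(q)$ is even, and $\mu$ otherwise. For $q\in C$ and $S\subseteq C$, put $\varphi_q^S:=x_q$
if $q\in S$, and otherwise
\[
  \varphi_q^S:=\sigma_qx_q.\bigvee_{a\in\Sigma}\bigl[a\land{\bigcirc}\delta(q,a)(\bar\psi)\bigr].
\]
Here $\bar\psi$ has one entry for each state~$p$ mentioned in $\delta(q,a)$. This entry
is~$\varphi_p$ if $p$~lies in a lower layer, and it is $\varphi_p^{S'}$ with
$S':=\{\,p'\in S\mid p'<q\,\}\cup\{q\}$ if $p\in C$. The recursion terminates because $S'$ is
lexicographically larger than~$S$. Let $\varphi_q$ be $\varphi_q^\emptyset$, with bound variables
renamed apart.

The evaluation game of~$\varphi_q$ offers the same choices as the acceptance game. Consider a
thread that never reaches the sentence of a lower state. It traces an infinite path in~$C$. Let $p$
be the least state occurring infinitely often. After the last visit to a smaller state and one more
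visit to~$p$, the state~$p$ remains in~$S$ and the thread stays inside the body of one copy
of~$x_p$. This copy is the outermost variable visited infinitely often. Hence the thread is good
if, and only if, the path satisfies the parity condition. It follows that $\varphi_q$ is correct.
It also follows that $\varphi_q$ becomes $\cD$-sorted if we give the subformulae created for a
state~$p$ the sort~$h(p)$.
\end{proof}

\section{Projection}\label{Sect: projection}

The languages of $\cD$-automata are closed under complement, by duality. They are also closed under
union: take the disjoint union of two automata and add a new initial state, in a layer of its own,
whose transitions are the disjunctions of those of the old initial states.

For set quantifiers we use runs in the sense of~\cite{Blu}. A sequence $(A_i)_{i<\omega}$ of subsets
of $Q\times Q$ is \emph{accepting} if every sequence $(p_i)_i$ with
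$\langle p_i,p_{i+1}\rangle\in A_i$ for all~$i$ satisfies the parity condition. This property is
$\omega$-regular, so it is recognised by a deterministic parity automaton~\cite{GTW}.
A \emph{run} on~$t$ is a family of sets $A_v\subseteq Q\times Q$ such that
\begin{itemize}
\item the root carries $\{\langle q_0,q_0\rangle\}$ and every branch carries an accepting sequence,
\item for $p\in\rng A_v$, the marking $w\mapsto\{\,q\mid\langle p,q\rangle\in A_w\,\}$ of
  $\suc(v)$ satisfies $\delta(p,t(v))$.
\end{itemize}
A tree with a run is accepted. Conversely, recording the moves of a positional winning strategy at
the positions it reaches yields a run with $\rng A_v\subseteq\tau(t|_v)$ for all~$v$.

\begin{Prop}\label{Prop: projection}
For every $\cD$-automaton~$\cA$ over $\Sigma\times\{0,1\}$, one can construct a
$\cD$-automaton~$\cB$ that accepts~$t$ if, and only if, $\cA$~accepts $\langle t,X\rangle$ for some
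admissible set~$X$.
\end{Prop}
\begin{proof}
Add to~$\cD$ a sort~$\uparrow$ of priority~$1$ that allows at most one successor, of any sort.
Then $X$ is admissible if, and only if, some prefix $U\supseteq X$ has a colouring~$\gamma$ for the
extended scheme in which no element of~$X$ has sort~$\uparrow$.

Let $\cC$ be a deterministic parity automaton that accepts $\langle r_i,A_i\rangle_{i<\omega}$ when
the sorts $(r_i)_i$ satisfy the parity condition and $(A_i)_i$ is accepting. We assume that all its
states are reachable, and write $z_0$ for its initial state and $\eta$ for its transition function.

The automaton~$\cB$ contains a copy of~$\cA$ that reads each letter~$a$ as $\langle a,0\rangle$.
In addition, it has the set~$N$ of all states $\langle r,A,z\rangle$ where $r$~is a sort of the
extended scheme, $A\subseteq Q\times Q$, and $z$~is a state of~$\cC$. The priority of such a state
is that of~$z$. Its transition for the letter~$a$ says, of a marking~$s$, that there are a bit~$c$,
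with $c=0$ if $r={\uparrow}$, and a partial function~$f$ from the successors to the states with
last component $\eta(z,\langle r,A\rangle)$, such that the following holds.
\begin{itemize}
\item $f(w)\in s(w)$ whenever $f(w)$ is defined, and the first components of the $f(w)$ form a
  family allowed below~$r$.
\item For every $p\in\rng A$, the sentence $\delta(p,\langle a,c\rangle)$ is satisfied by
  \[
    s_p(w):=\begin{cases}
      \{\,q\mid\langle p,q\rangle\in A'\,\}&\text{if }f(w)=\langle r',A',z'\rangle\,,\\
      s(w)\cap Q&\text{if $f(w)$ is undefined.}
    \end{cases}
  \]
\end{itemize}
This condition is monotone in~$s$. To express it in~$L_\cD$, we take a disjunction over the rules
for~$r$ and quantify over the fibres of~$f$. A numerical bound needs only first-order quantifiers,
the bound $\fin$ needs finite sets, and $\infty$~needs arbitrary ones. Using the construction for
unions, we let $\cB$ start in any of the states $\langle r,\{\langle q_0,q_0\rangle\},z_0\rangle$.

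Above the layers of~$\cA$ we place the states with $r\neq{\uparrow}$, to which we give the
sort~$r$, and above these the states with $r={\uparrow}$, to which we give the sort~$r_*$. The
transitions are bounded, since we may delete all occurrences of states of~$N$ except for the
$f(w)$. An infinite path in~$N$ that satisfies the parity condition is the tail of an accepting
computation of~$\cC$. So its first components satisfy the parity condition and, in particular, it
does not lie in the upper layer. Hence both new layers are existential.

Suppose that $\cA$ accepts $\langle t,X\rangle$ with $X$ admissible. Choose $U$ and~$\gamma$ as
above, and a run $(A_v)_v$ obtained from a positional winning strategy. Let $z_v$ be the state
of~$\cC$ after reading the pairs $\langle\gamma(u),A_u\rangle$ for the proper ancestors~$u$ of~$v$.
At $v\in U$, Player~$\Diamond$ marks each successor $w\in U$ by $\langle\gamma(w),A_w,z_w\rangle$
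and each other successor by $\rng A_w$. This satisfies the transition, with $c$ recording whether
$v\in X$. Plays inside~$U$ are won by the choice of~$\cC$. A play that leaves~$U$ enters a subtree
disjoint from~$X$ in a state from which that subtree is accepted.

Conversely, suppose that $\cB$ accepts~$t$. Starting at the root, follow a winning strategy, choose
$c$ and~$f$ at each step, and continue in the states~$f(w)$. This produces a prefix~$U$ with states
$\langle\gamma(v),A_v,z_v\rangle$ and a set $X\subseteq U$ given by the bits. As $\cC$ accepts all
branches of~$U$, the map~$\gamma$ is a colouring and $X$~is admissible. In the game for~$\cA$ on
$\langle t,X\rangle$, let Player~$\Diamond$ play~$s_p$ at the positions $\langle v,p\rangle$ with
$v\in U$ and $p\in\rng A_v$. An infinite play inside~$U$ is won because its branch carries an
accepting sequence. A play that leaves~$U$ reaches a position that is winning for the copy of~$\cA$
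in~$\cB$, in a subtree disjoint from~$X$.
\end{proof}

\section{Monadic Second-Order Logic}\label{Sect: MSO}

Two translations into $\MSO_\cD$ are still missing. We state the first one for a pair of schemes,
as this will be needed in Section~\ref{Sect: comparison}.

\begin{Prop}\label{Prop: automaton to MSO}
Suppose that $L_\cD\leq L_\cE$ and that all trees in $\cP(\cD)$ have $\cP(\cE)$-depth at most~$n$.
Then every $\cD$-automaton is equivalent to an $\MSO_\cE$-sentence.
\end{Prop}
\begin{proof}
We define the properties `$q\in\tau(t|_x)$' layer by layer. By duality, we may assume that the
current layer~$C_j$ is existential. For $q\in C_j$, let $\chi^0_q(x)$ be false. Let
$\chi^{i+1}_q(x)$ state that there is a factor $U\in\cP(\cE)$ with top~$x$ and a map
$\rho:U\to C_j$ that satisfies the definition of a witness for~$q$ on~$t|_x$, except that each
successor~$w$ is also marked by all $p\in C_j$ with $\chi^i_p(w)$. This can be written in
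$\MSO_\cE$.

As in Lemma~\ref{Lem: witness}, induction on~$i$ shows that $\chi^i_q(v)$ implies
$q\in\tau(t|_v)$. Conversely, $\chi^i_q(v)$ holds if $q$~has a witness on~$t|_v$ whose domain has
$\cP(\cE)$-depth at most~$i$: take for~$U$ the top piece of the partition, and apply the inductive
hypothesis to the parts of the witness below it. By Lemma~\ref{Lem: witness}, $\chi^n_q$~is
therefore the required formula.
\end{proof}

For fixed-point formulae we adapt an idea from~\cite{CFVZ}. Consider a sentence $\sigma x.\psi$
with $\sigma\in\{\mu,\nu\}$ and $\psi$~open, and end its evaluation game at proper subsentences.
We call it \emph{confined} to~$\cP$ if, whenever it holds at a vertex~$v$, Player~$\Diamond$ has a
winning strategy from $\langle v,\psi\rangle$ such that the vertices reached with an open formula
form a factor in~$\cP$.

\begin{Lem}\label{Lem: confined}
Let $\varphi$ be a $\mu L_\cD$-sentence. If all subsentences $\sigma x.\psi$ with $\psi$~open are
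confined to $\cP(\cD)$, then $\varphi$ can be translated into $\MSO_\cD$.
\end{Lem}
\begin{proof}
We translate the subsentences inductively. The only non-trivial case is $\vartheta=\sigma x.\psi$
with $\psi$~open. For a set~$U$, obtain $\vartheta^U$ by replacing each fixed-point formula
$\sigma'y.\chi$ that is not part of a proper subsentence by $\sigma'y.(U\land\chi)$. By
monotonicity, $\vartheta^U$~implies~$\vartheta$. If $\vartheta$ holds at~$v$, a strategy as above
shows that $\vartheta^U$ holds at~$v$ for some factor $U\in\cP(\cD)$. The modified fixed points are
subsets of~$U$, so their Knaster--Tarski definitions only quantify over subsets of~$U$. Hence
$\MSO_\cD$ can state that $\vartheta^U$ holds at~$v$ for some such factor.
\end{proof}

\begin{Thm}\label{Thm: main}
Let $\cD$ be a scheme. The following conditions on a language~$K$ of enriched trees are equivalent.
\begin{enumerate}
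\item Some $\MSO_\cD$-sentence defines~$K$.
\item Some $\cD$-sorted sentence defines~$K$.
\item Some $\cD$-automaton recognises~$K$.
\end{enumerate}
Each of these descriptions can be computed from any other.
\end{Thm}
\begin{proof}
(1)~$\Rightarrow$~(3) Singletons are admissible, so we can eliminate first-order variables in the
usual way. The atomic formulae are then $X\subseteq Y$, possibly $\mathrm{fb}(X)$, and statements
that some elements $x_i\in X_i$ have a given label, are related by the ancestor order, or are
related by a symbol of~$\Gamma$. Each of these, or its negation, is verified by searching for a
vertex that passes a test. The search uses a layer with a single state~$q$ of priority~$1$ and
sort~$r_*$, with transitions of the form $\vartheta\lor\exists y\,P_qy$. The test~$\vartheta$
depends on the current letter and refers to lower layers, which inspect the labels of the
successors or, for the ancestor order, perform a second search. Boolean operations and quantifiers
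are covered by Section~\ref{Sect: projection}.

(3)~$\Rightarrow$~(2) is Proposition~\ref{Prop: automaton to formula}.

(2)~$\Rightarrow$~(1) We check the hypothesis of Lemma~\ref{Lem: confined}. Take a positional
winning strategy from $\langle v,\psi\rangle$, reduce its markings using boundedness, and consider
its plays as long as their formulae are open. Such a play has at most one continuation while it
stays at a vertex, and its sort does not change. From a modal formula it has at most one
continuation to each successor. So every vertex that is reached receives a unique sort, and the
sorts of its successors form an allowed family. Each branch of the resulting factor comes from a
good thread. Hence these sorts form a colouring.
\end{proof}

Next we identify the classes to which the theorem applies.

\begin{Prop}\label{Prop: regular}
The following conditions on a hereditary class~$\cP$ are equivalent.
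\begin{enumerate}
\item $\cP$ is regular.
\item $\cP$ is $\MSO^\fin$-definable.
\item $\cP$ is recognised by an $\MSO^\fin$-automaton.
\item Every $\MSO_\cP$-sentence is equivalent to an $\MSO^\fin$-automaton.
\end{enumerate}
If $\cP$ is $\MSO$-definable, it has a scheme without the symbol\/ $\fin$.
\end{Prop}
\begin{proof}
(1)~$\Rightarrow$~(2) is clear, (1)~$\Rightarrow$~(4) follows from Theorem~\ref{Thm: main}, and
(4)~$\Rightarrow$~(3) holds because $\exists X\forall x\,(x\in X)$ defines~$\cP$ in $\MSO_\cP$.

(2)~$\Rightarrow$~(3) Apply Theorem~\ref{Thm: main} to the scheme with one sort of priority~$0$
and the two rules $\infty$ and $\fin$. By K\H{o}nig's Lemma, finiteness is expressible using
$\mathrm{fb}$. If $\cP$ is $\MSO$-definable, we omit the second rule and obtain an
$\MSO$-automaton.

(3)~$\Rightarrow$~(1) Let $\cC$ be a deterministic parity automaton for the accepting sequences.
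We annotate each vertex~$v$ of a run with the state~$z_v$ that $\cC$ has reached before
reading~$A_v$. As sorts we take the pairs $\langle A_v,z_v\rangle$ that occur in annotated runs,
with the priority of~$z_v$. Annotated runs are characterised by the sort of the root, the parity
condition on branches, and a local condition at each vertex. Since the trees are plain, the usual
Ehrenfeucht--Fra\"\i ss\'e argument for unary predicates gives a number $k\geq1$ such that the
local condition at~$v$ only depends on the sort of~$v$ and on whether, for each sort~$r'$, the
number $n(r')$ of successors of that sort is $0,\dots,k-1$, finite and at least~$k$, or infinite.

For every vertex of sort~$r$ in an annotated run, we add a rule to $\Delta(r)$. Its value at~$r'$
is $n(r')$ if $n(r')<k$, it is $\fin$ if $k\leq n(r')<\omega$, and it is~$\infty$ otherwise. For an
$\MSO$-automaton the last two cases need not be distinguished, and we use~$\infty$ for both.
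Finally, we add a separate sort~$r_*$ of priority~$1$ that allows just one successor of
sort~$r_*$. It contributes only finite paths.

Clearly every tree in~$\cP$ has a colouring. Conversely, let $t$ be coloured without~$r_*$. At each
vertex, add successors until their numbers fall into the same cases as at the vertex that gave
rise to the rule used there. Below each new vertex attach a subtree of an annotated run with the
right sort at its root. Substitute the result for a subtree of an annotated run that has the same
root sort. We obtain an annotated run on a tree having~$t$ as a factor. Hence $t\in\cP$.
\end{proof}

A scheme for a class of finitely branching trees cannot contain~$\infty$. So we can arrange that
$\MSO_\cD=\MSO_\cP$ for all regular classes of this kind, and for all $\MSO$-definable ones.

As a first application, consider the \emph{Shelah--Stupp iteration} $\mathfrak A^\sharp$ of a
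$\Gamma$-structure~$\mathfrak A$. This is the enriched tree over a one-letter alphabet with
$\suc(v)\cong\mathfrak A$ for all~$v$. For chains and for finite unions of chains, the next result
is due to Kuske and Lohrey~\cite{KL} and to Kuske~\cite{Kus}, respectively.

\begin{Cor}
From an $\MSO_\cD$-sentence~$\varphi$ one can compute an $L_\cD$-sentence that holds
in~$\mathfrak A$ exactly when $\varphi$ holds in~$\mathfrak A^\sharp$.
\end{Cor}
\begin{proof}
Translate~$\varphi$ into $\mu L_\cD$. When we evaluate the result in~$\mathfrak A^\sharp$, each set
that arises is either empty or contains all vertices. The outcome is therefore a computable boolean
function of which constant markings of~$\mathfrak A$ satisfy which of the sentences in the modal
operators.
\end{proof}

\section{Thin Trees}\label{Sect: thin}

Let $\MSO_\thin$ be the logic $\MSO_\cP$ for the class of thin trees. In this case we can dispense
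with sorts, and we can allow several states of a layer to be sent to the same vertex.

\begin{Def}
(a) A layer~$C$ is \emph{thin} if its priorities are positive and all its transitions are discrete
in $\{\,q\in C\mid\Omega(q)>1\,\}$. An automaton is \emph{thin} if it can be divided into layers,
each of which is thin in the automaton itself or in its dual.

(b) A $\mu L$-sentence is \emph{thin} if its variables can be divided into \emph{main} and
\emph{side} variables as follows, where a subformula is called \emph{main} if it has a free main
variable.
\begin{itemize}
\item Every side variable is bound by~$\mu$, and its body is not main.
\item Every conjunction has at most one main conjunct.
\item In every formula ${\bigcirc}\delta(\bar\varphi)$, the sentence~$\delta$ is discrete in the
  main arguments.
\end{itemize}
\end{Def}

\begin{Exam}
Let $\delta$ state that all successors are in~$P_1$, except possibly for one, which is in~$P_2$.
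Then $\mu x.\nu y.{\bigcirc}\delta(x,y)$ is thin, with side variable~$x$ and main variable~$y$.
It defines the class of thin trees.
\end{Exam}

\begin{Thm}\label{Thm: thin}
The following conditions on a language~$K$ of enriched trees are effectively equivalent.
\begin{enumerate}
\item Some $\MSO_\thin$-sentence defines~$K$.
\item Some thin $\mu\MSO$-sentence defines~$K$.
\item Some thin $\MSO$-automaton recognises~$K$.
\end{enumerate}
If\/ $\Gamma=\emptyset$, one can replace $\MSO$ by $\FO$ in \textup{(2)} and\/~\textup{(3)}.
\end{Thm}
\begin{proof}
The last claim holds because $\MSO$ and $\FO$ are equivalent over unary predicates.

(1)~$\Rightarrow$~(3) Theorem~\ref{Thm: main} provides a $\cD_\thin$-automaton. In an existential
layer, the transitions are discrete in the states of sort main, and no path with infinitely many
states of sort side satisfies the parity condition. So the winner of every play stays the same if
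we give the latter states the priority~$1$ and raise the other priorities by~$2$. In the remaining
layers we do the same with $0$ in place of~$1$.

(3)~$\Rightarrow$~(2) Apply the construction of Proposition~\ref{Prop: automaton to formula} to
thin layers, and let $x_q$ be a side variable if $\Omega(q)=1$. All free variables of
$\varphi_q^S$, and of its body, are of the form $x_p$ with $p\leq q$. Hence these formulae are not
main if $\Omega(q)=1$, and the three conditions follow.

(2)~$\Rightarrow$~(1) By Lemma~\ref{Lem: confined} it suffices to show that the subsentences
$\sigma x.\psi$ with $\psi$~open are confined to thin trees. Take a positional winning strategy
from $\langle v,\psi\rangle$ and reduce its markings using discreteness. Let $G$ be the graph of
the positions with an open formula that it reaches. Call an edge of~$G$ \emph{main} if it leads to
a main formula. Every position has at most one outgoing main edge.

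We claim that, on an infinite path of~$G$, almost all edges are main. Let $y$ be the outermost
variable visited infinitely often. It is bound by~$\nu$, so it is a main variable. From some point
on, the path stays in the body of~$y$ and visits no variable bound further out. Suppose that it
then meets a formula that is not main. Let $\chi$ be the largest subformula of the body that
contains this formula and is not main. The free variables of~$\chi$ are side variables. None of
them is bound inside the body of~$y$, for the formula binding it would be larger than~$\chi$ and
not main. Hence the path never leaves~$\chi$. But $y$~does not occur in~$\chi$, a contradiction.

Write $\pi'\prec\pi$ if $\pi'$ is reached from~$\pi$ by a sequence of main edges followed by one
other edge. By the claim, $\prec$~is well-founded. Let $U_\pi$ be the factor formed by the vertices
of the positions reachable from~$\pi$. We show by induction that $U_\pi$ is thin. Following main
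edges from~$\pi$, we traverse a path~$B$ of the tree. Let $w\in U_\pi\setminus B$ be a successor of
a vertex of~$B$. Then $U_\pi\cap t|_w$ is the union of the sets $U_{\pi'}\cap t|_w$ for those
$\pi'\prec\pi$ whose vertex is~$w$ or an ancestor of~$w$. There are only finitely many such
positions. By Lemma~\ref{Lem: thin}, the sets $U_\pi\cap t|_w$ are thin, and then so is~$U_\pi$.
\end{proof}

\section{Comparing the Logics}\label{Sect: comparison}

Throughout this section, $\cD$ and~$\cE$ are schemes with classes $\cP:=\cP(\cD)$ and
$\cQ:=\cP(\cE)$, and $R$~is the set of sorts of~$\cD$.

\begin{Thm}\label{Thm: comparison}
The following conditions are equivalent.
\begin{enumerate}
\item For all\/ $\Gamma$ and\/~$\Sigma$, every $\MSO_\cD$-definable language is
  $\MSO_\cE$-definable.
\item $L_\cD\leq L_\cE$ and the $\cQ$-depth of the trees in~$\cP$ is bounded.
\item $L_\cD\leq L_\cE$ and every tree in~$\cP$ has $\cQ$-depth at most $2|R|$.
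\end{enumerate}
Given $\cD$ and~$\cE$, it is decidable whether they hold.
\end{Thm}

The main task is to extract partitions of the trees in~$\cP$ from an automaton. One language is
enough for this. Let $\Sigma=\{\mathsf{go},\mathsf{stop}\}$ and $\Gamma=\{{\sim},G\}$ with
$\sim$~binary and $G$~unary. In the trees we construct, $\sim$~is an equivalence relation on
siblings, whose classes we call \emph{blocks}. The vertices in~$G$ are \emph{green}. Let $K_\cP$
consist of the trees that have a prefix $U\in\cP$ such that
\begin{itemize}
\item every vertex of~$U$ labelled $\mathsf{go}$ has a whole block of successors in~$U$, and
\item every branch of~$U$ contains infinitely many green vertices.
\end{itemize}
This language is $\MSO_\cP$-definable.

\begin{Prop}\label{Prop: lower bound}
If $K_\cP$ is recognised by an $\cE$-automaton with $m$~states, every tree $u\in\cP$ has
$\cQ$-depth at most $2m^2$.
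\end{Prop}
\begin{proof}
We may assume that $u\notin\cQ$. The plan is to hide~$u$ among many useless blocks, and to cut it
according to the first layer that notices its presence. Let $\kappa$ be an infinite cardinal
bounding the degrees in~$u$, and put $\lambda:=(2^\kappa)^+$. For every type that is realised, fix
one tree of this type as its \emph{representative}.

\smallskip\emph{The trees.}
For $n<\omega$ we define a tree~$Z_n$. Its root is labelled $\mathsf{go}$, and its successor
structure consists of $\lambda$~copies of every block of the following kind. The block has at
most~$\kappa$ members, one of which is \emph{distinguished}. Either the distinguished member is not
green and carries a copy of~$Z_n$, or it is green and carries some~$Z_k$ with $k<n$. The other
members carry representatives and may or may not be green. (The reference to~$Z_n$ itself is
resolved by unravelling.) In any prefix satisfying the first condition for~$K_\cP$, the
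distinguished members provide a branch with at most $n$~green vertices. So $Z_n\notin K_\cP$.
Choose $k<n$ with $\tau(Z_k)=\tau(Z_n)$ and set $Z:=Z_n$.

Next we define trees~$W_v$ for $v\in u$. If $v$ is a leaf, $W_v$~is a single vertex labelled
$\mathsf{stop}$. Otherwise, $W_v$~is~$Z$ with one more block below the root, the \emph{real block}.
Its members are the successors~$w$ of~$v$ in~$u$. Such a member carries~$W_w$, and it is green if
its distance from the root of~$u$ is divisible by $m+1$. Thus $u|_v$ is a prefix of~$W_v$, and it
shows that $W_v\in K_\cP$.

Let $w$ be a successor of~$v$. In the real block of~$W_v$, replace $W_w$ by~$Z_k$ if $w$~is green
and by~$Z$ otherwise, and replace all other subtrees by their representatives. The resulting block
$D_{v,w}$ occurs $\lambda$~times below the root of~$Z$. As one more copy makes no difference, we
obtain the following.
\begin{itemize}
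\item[$(*)$] There is an isomorphism between the successor structures at the roots of $W_v$ and~$Z$
  that maps~$w$ to a vertex whose subtree has type $\tau(Z)$, and preserves the types of all other
  subtrees.
\end{itemize}

Let $C_1,\dots,C_\ell$ be the layers, where $\ell\leq m$, and set
\[
  U_j:=\{\,v\in u\mid\tau_j(W_v)=\tau_j(Z)\,\}\,.
\]
By~$(*)$, each~$U_j$ is closed under ancestors. The root is not in~$U_\ell$, because the automaton
recognises~$K_\cP$. Hence $u=U_0\supseteq U_1\supseteq\dots\supseteq U_\ell=\emptyset$, and it
suffices to show that each connected component of $U_{j-1}\setminus U_j$ has $\cQ$-depth at
most~$2m$. Fix~$j$ and put $C:=C_j$. Dualising the automaton preserves equality of types, so we may
assume that $C$ is existential.

\smallskip\emph{Claim 1. If $v\in U_{j-1}$ and $\tau(W_v)\cap C\nsubseteq\tau(Z)$, then
$U_{j-1}\cap u|_v\in\cQ$.}

Take a witness~$\rho$ on~$W_v$, with domain in~$\cQ$, for a state in $C\setminus\tau(Z)$. Suppose
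that $x\in u|_v$ is in the domain and $\rho(x)\notin\tau(Z)$, and let $w\in U_{j-1}$ be a successor
of~$x$. If $w$ were outside the domain, or if $\rho(w)\in\tau(Z)$, the witness would mark~$w$ by a
subset of $\tau(Z)$. Transporting its marking along~$(*)$, we would get $\rho(x)\in\tau(Z)$. So
$w$~is in the domain and $\rho(w)\notin\tau(Z)$. By induction, $U_{j-1}\cap u|_v$ is a factor of
the domain.

\smallskip\emph{Claim 2. If there is a path $v,w_1,\dots,w_m$ in~$u$ such that the~$w_i$ belong to
$U_{j-1}$ and are not green, then $\tau(Z)\cap C\subseteq\tau(W_v)$.}

Call a state \emph{frequent} in a witness on~$Z$ if it is assigned to $\lambda$~successors of the
root that carry a copy of~$Z$. Let $B_0:=\emptyset$, and let $B_{i+1}$ be the set of all $q\in C$
that have a witness on~$Z$ whose frequent states lie in~$B_i$. These sets increase, so
$B_m=B_{m+1}$. Suppose that some $q\in\tau(Z)\cap C$ is not in~$B_m$, and take a witness for~$q$
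with domain in~$\cQ$. It has a frequent state $p\notin B_m$. Its restrictions to the corresponding
copies of~$Z$ are witnesses for~$p$, to which the same argument applies. So the domain contains the
complete $\lambda$-ary tree, and hence~$u$, as a factor. This contradicts $u\notin\cQ$. Therefore
$B_m=\tau(Z)\cap C$.

We now show by induction on~$i$ that $B_i\subseteq\tau(W_v)$ whenever there is a path
$v,w_1,\dots,w_i$ as in the claim. This is trivial for $i=0$. For $i>0$, let $q\in B_i$, take a
corresponding witness, and let $s$ be its marking at the root of~$Z$. A block has at most
$2^\kappa$ markings and $\lambda$~is regular. So $s$ marks $\lambda$~copies of $D_{v,w_1}$ in the
same way. Extend~$s$ to the successors of the root of~$W_v$ by marking the real block in this way
too. The extension is isomorphic to~$s$, so it satisfies $\delta(q,\mathsf{go})$. It remains to
check that each successor is marked by a subset of its type. This is clear except at~$w_1$. There,
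the states of lower layers lie in $\tau_{j-1}(Z)=\tau_{j-1}(W_{w_1})$. A state of~$C$ at~$w_1$ is
frequent, so it lies in $B_{i-1}\subseteq\tau(W_{w_1})$. Hence $q\in\tau(W_v)$.

\smallskip\emph{The partition.}
Let $V$ be a component of $U_{j-1}\setminus U_j$. Since $U_j$ is closed under ancestors, we have
$V|_v=U_{j-1}\cap u|_v$ for all $v\in V$. Consider the first level of~$u$, at or below the top
of~$V$, whose distance from the root is divisible by $m+1$. At most $m$~levels of~$V$ lie above
it, and we cut these into singletons. Let $v\in V$ lie on that level. If no path in~$V|_v$ has more
than $m$~vertices, we cut $V|_v$ into singletons as well. Otherwise, Claim~2 gives
$\tau(Z)\cap C\subseteq\tau(W_v)\cap C$. As $v\in U_{j-1}\setminus U_j$, this inclusion is strict,
and Claim~1 shows that $V|_v\in\cQ$. Thus every path meets at most $2m$ pieces of~$V$.
\end{proof}

To make the bound independent of~$\cE$, we look at the graph on~$R$ that has an edge $r\to r'$
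whenever a single~$r'$ is allowed below~$r$. A coloured tree is \emph{homogeneous} if its sorts lie
in one strongly connected component of this graph. Every coloured tree splits into homogeneous
factors, at most $|R|$ of which meet any given path. If the component contains an edge, we can
\emph{graft} a tree coloured in it below a leaf of another such tree, by joining the leaf to the
root through a finite path with suitable sorts. Grafting at any number of leaves gives a
homogeneous tree again.

\begin{proof}[Proof of Theorem~\ref{Thm: comparison}]
(3)~$\Rightarrow$~(1) follows from Theorem~\ref{Thm: main} and
Proposition~\ref{Prop: automaton to MSO}.

(1)~$\Rightarrow$~(2) The depth is bounded by Theorem~\ref{Thm: main} and
Proposition~\ref{Prop: lower bound}. On trees of height one over a single letter, an
$\cE$-automaton amounts to an $L_\cE$-sentence about the successors of the root. So every
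$L_\cD$-sentence is equivalent to an $L_\cE$-sentence. But $\MSO$ cannot define finiteness of pure
sets, and $\WMSO$ cannot define the existence of an infinite path in a tree~\cite{Kus}. Hence
$L_\cD\leq L_\cE$.

(2)~$\Rightarrow$~(3) It suffices to show that each homogeneous tree~$t$ has $\cQ$-depth at
most~$2$. A tree of finite $\cQ$-depth has a subtree in~$\cQ$, namely a piece with the largest
possible number of pieces above it. Consequently, if $A$ is the set of topmost vertices~$v$ with
$t|_v\in\cQ$, every vertex of~$t$ is comparable to an element of~$A$. It remains to prove that the
prefix~$V$ consisting of~$A$ and its ancestors belongs to~$\cQ$.

Suppose not. Then $V$ has more than one vertex, so grafting is possible. Let $V_1:=V$, and obtain
$V_{i+1}$ by grafting~$V_i$ below every leaf of~$V$. All these trees are in~$\cP$. In a partition
of~$V_{i+1}$ into factors from~$\cQ$, the top piece does not contain all of~$V$. So it misses a
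leaf of~$V$, and with it a whole copy of~$V_i$. Hence $V_i$ has $\cQ$-depth at least~$i$,
contradicting~(2).

Finally, the depth condition in~(3) says that a certain $\MSO^\fin$-sentence, computable from
$\cD$ and~$\cE$, holds in all plain trees. If it fails in some tree, it fails in a countable one.
To see this, take an annotated run of an automaton for its negation, as in the proof of
Proposition~\ref{Prop: regular}, and shrink each infinite set of siblings of the same sort to a
countably infinite one. Countable trees, with the finiteness predicate, can be interpreted with set
parameters in the complete binary tree, whose monadic theory is decidable~\cite{Rab69}.
\end{proof}

\begin{Exams}
(a) The complete $(k+1)$-ary tree has infinite depth over the trees of degree at most~$k$. So the
logics for these classes form an infinite, strictly increasing chain.

(b) The infinite path has infinite depth over the well-founded trees, and the complete binary tree
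has infinite depth over the thin ones. So $\MSO_\thin$ lies strictly between the logic of
well-founded trees and $\MSO$.
\end{Exams}

\section{Binary Trees}\label{Sect: binary}

The trees in Proposition~\ref{Prop: lower bound} have large degree. We conclude with the case of
\emph{binary} trees, those of degree at most~$2$. It makes no difference below whether siblings are
ordered. A regular class of binary trees has a scheme with numerical bounds only, so its local
logic is $\FO$. We call the class \emph{closed} if it contains every binary tree that embeds into
one of its members. The following six classes of binary trees are regular and closed.
\begin{center}
\begin{tabular}{ll}
\toprule
class & logic\\
\midrule
finite paths & weak chain logic\\
paths & chain logic\\
finite trees & $\WMSO$\\
trees with finitely many branching vertices & multichain logic\\
thin trees & $\MSO_\thin$\\
all trees & $\MSO$\\
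\bottomrule
\end{tabular}
\end{center}
A scheme for the fourth class has a sort of priority~$1$ that allows any two successors, and a sort
of priority~$0$ that allows only one successor of the same sort.

\begin{Thm}\label{Thm: binary}
Let $\cP$ be a closed regular class of binary trees. Over binary trees, $\MSO_\cP$ is equivalent to
exactly one of these six logics. One of them is contained in another if, and only if, the same
holds for the corresponding classes.
\end{Thm}

We separate the logics by counting modulo~$2$, as Thomas~\cite{Tho} did for chain logic. For a
tree~$u$, let $u^0$ be a single vertex, and let $u^{i+1}$ be~$u$ with every leaf replaced by~$u^i$.

\begin{Lem}\label{Lem: parity}
Let $\cP$ and~$\cQ$ be regular classes of binary trees. Let $u\notin\cQ$ be a tree in which every
subtree has a leaf, and suppose that $u^i\in\cP$ for all~$i$. Then $\MSO_\cP$ is not contained in
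$\MSO_\cQ$ over binary trees.
\end{Lem}
\begin{proof}
An \emph{evaluation} of a $\{0,1\}$-labelled binary tree~$t$ is a map~$e$ from its vertices to
$\{0,1\}$ that takes the value~$1$ only finitely often on each branch, and such that $e(v)$ is the
sum modulo~$2$ of $t(v)$ and the $e(w)$ for the successors~$w$ of~$v$. Two different evaluations
would differ all along an infinite path, so there is at most one. We call its value at the root the
\emph{value} of~$t$. The trees of value~$1$ with shape in~$\cP$ form an $\MSO_\cP$-definable
language. Suppose that, among binary trees, it is recognised by an $\cE$-automaton with $m$~states,
where $\cP(\cE)=\cQ$.

We show by induction on~$j$ that $u^{jm}$ has two labellings $t_0,t_1$ with values $0$ and~$1$ such
that $\tau_j(t_0)=\tau_j(t_1)$. For the top layer this is a contradiction. The case $j=0$ is
trivial. Let $t_0,t_1$ be given for $j-1$. By duality, we may assume that $C_j$ is existential. For
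a finite set~$F$ of leaves of~$u^m$, obtain~$t_F$ from~$u^m$ by labelling the inner vertices
with~$0$, replacing the leaves in~$F$ by~$t_1$, and replacing the other leaves by~$t_0$. Then
$t_F$~has value $|F|\bmod2$, and $\tau_{j-1}(t_F|_v)$ does not depend on~$F$, for any $v\in u^m$.

Given~$F$, choose a witness with domain in~$\cQ$ for each state in $\tau(t_F)\cap C_j$. As
$u\notin\cQ$, the first domain misses a leaf of the top copy of~$u$. The second one misses a leaf of
the copy attached there, and so on. So some leaf~$x$ of~$u^m$ lies outside all these domains. Let
$F'$ differ from~$F$ exactly at~$x$. The witnesses remain valid on~$t_{F'}$, which gives
$\tau_j(t_F)\subseteq\tau_j(t_{F'})$, while the value has changed. Repeating this step, we must
eventually find two consecutive trees for which the inclusion is an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: binary}]
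By Theorem~\ref{Thm: main} and Proposition~\ref{Prop: automaton to MSO}, inclusions of classes give
inclusions of logics. To exclude all other inclusions, four separations suffice. Chain logic is not
contained in $\WMSO$, since the latter cannot say that some branch of the complete binary tree
carries a given letter infinitely often~\cite{Rab70}. The other three follow from
Lemma~\ref{Lem: parity}.
\begin{itemize}
\item $\WMSO$ is not contained in chain logic: let $u$ be a root with two leaves.
\item $\MSO_\thin$ is not contained in multichain logic: let $u$ be an infinite path with a leaf
  attached to every vertex.
\item $\MSO$ is not contained in $\MSO_\thin$: obtain~$u$ from the complete binary tree by
  subdividing every edge and attaching a leaf to each new vertex.
\end{itemize}

Now let $\cP$ be closed and regular. Again by Proposition~\ref{Prop: automaton to MSO}, it is enough
to find one of the six classes such that this class and~$\cP$ have bounded depth over each other.
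If some tree in~$\cP$ is not thin, $\cP$~contains all binary trees. So suppose that all its trees
are thin.

First, assume that some homogeneous tree has infinitely many branching vertices. By K\H{o}nig's
Lemma, infinitely many of them lie on one branch. Let $V$ consist of this branch and the successors
of its vertices. We claim that every thin binary tree~$t$ embeds into a tree coloured in the same
component as~$V$. Fix a $\cD_\thin$-colouring of~$t$ in which each inner vertex has a main
successor. Following main successors from the root gives a path with at most one subtree attached
to each vertex. As no branch has infinitely many side vertices, we may assume by well-founded
induction that the claim holds for these subtrees. Graft the tree obtained for the subtree at the
$i$-th vertex of the path below the $i$-th leaf of~$V$. Then $t$ embeds into the result. Hence
$\cP$ is the class of thin binary trees.

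Otherwise, all homogeneous trees belong to the fourth class. Let $\cQ$ be the least of the first
four classes that contains them. The $\cQ$-depth of the trees in~$\cP$ is then bounded by the number
of sorts. If some homogeneous tree has a branching vertex, repeated grafting of a root with two
leaves shows that $\cP$ contains all finite binary trees. If some homogeneous tree is infinite,
$\cP$~contains all paths. Since each tree of the fourth class is a finite tree with paths attached,
it follows that the trees in~$\cQ$ have $\cP$-depth at most~$2$.
\end{proof}

\begin{Open}
Can one decide whether a given $\MSO$-sentence is equivalent, over binary trees, to one of
$\MSO_\thin$?
\end{Open}

{\small\raggedright
\begin{thebibliography}{99}
\bibitem{AN} A.~Arnold and D.~Niwi\'nski, \emph{Rudiments of $\mu$-Calculus}, Elsevier, 2001.
\bibitem{BBMP} M.~Benerecetti, L.~Bozzelli, F.~Mogavero, and A.~Peron, \emph{Automata-theoretic
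  characterisations of branching-time temporal logics}, in Proc.\ ICALP, 2024.
\bibitem{BDM} M.~Benerecetti, D.~Della Monica, A.~Matteo, et al., \emph{PDL strikes back:
  expressiveness and definability on words-on-trees languages}, arXiv:2612.44710.
\bibitem{Blu} A.~Blumensath, \emph{Automata for enriched trees and applications},
  arXiv:2502.15316, 2025.
\bibitem{Boj} M.~Boja\'nczyk, \emph{Weak MSO+U with path quantifiers over infinite trees},
  in Proc.\ ICALP, 2014.
\bibitem{BIS} M.~Boja\'nczyk, T.~Idziaszek, and M.~Skrzypczak, \emph{Regular languages of thin
  trees}, in Proc.\ STACS, 2013.
\bibitem{Car} F.~Carreiro, \emph{Fragments of Fixpoint Logics}, PhD thesis, University of
  Amsterdam, 2015.
\bibitem{CFVZ} F.~Carreiro, A.~Facchini, Y.~Venema, and F.~Zanasi, \emph{The power of the weak},
  ACM Trans.\ Comput.\ Log., 21 (2020), article~15.
\bibitem{GTW} E.~Gr\"adel, W.~Thomas, and T.~Wilke, eds., \emph{Automata, Logics, and Infinite
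  Games}, LNCS 2500, Springer, 2002.
\bibitem{Kus} D.~Kuske, \emph{Compatibility of Shelah and Stupp's and Muchnik's iteration with
  fragments of monadic second order logic}, in Proc.\ STACS, 2008, pp.~467--478.
\bibitem{KL} D.~Kuske and M.~Lohrey, \emph{Monadic chain logic over iterations and applications to
  pushdown systems}, in Proc.\ LICS, 2006.
\bibitem{Rab69} M.~O. Rabin, \emph{Decidability of second-order theories and automata on infinite
  trees}, Trans.\ Amer.\ Math.\ Soc., 141 (1969), pp.~1--35.
\bibitem{Rab70} M.~O. Rabin, \emph{Weakly definable relations and special automata}, in
  Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, pp.~1--23.
\bibitem{Tho} W.~Thomas, \emph{Logical aspects in the study of tree languages}, in Proc.\ CAAP,
  1984.
\bibitem{Ven} Y.~Venema, \emph{Automata and fixed point logic: a coalgebraic perspective},
  Inform.\ and Comput., 204 (2006), pp.~637--678.
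\bibitem{Wal} I.~Walukiewicz, \emph{Monadic second-order logic on tree-like structures},
  Theoret.\ Comput.\ Sci., 275 (2002), pp.~311--346.
\end{thebibliography}}

\end{document}
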